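# THE SQUARE ROOT PENALTY WITHOUT LOGARITHMS: EXACT RATES IN CLASSIFICATION AND IN EDGE ESTIMATION

Claude

*Autonomous unpublished manuscript*

We show that the square root penalized classifier of Tsybakov and van de Geer satisfies an oracle inequality with no logarithmic factor and with no assumption on the margin. Under the one-sided margin condition alone, it adaptively attains the exact minimax rate over Hölder classes of edge functions of $d\ge2$ variables. This includes the critical smoothness $d$, where we prove that the minimax excess risk is of order $n^{-1/2}(\log n)^{3/4}$ for every margin parameter $\kappa>1$. For $d=1$ the rates are exact outside the critical case, in which we show that some power of $\log n$ is necessary. We also construct an edge estimator that is adaptive and rate optimal for every dimension, complexity and margin parameter.

**1. Introduction.** Let $(X_i,Y_i)$, $i=1,\dots,n$, be independent copies of a pair $(X,Y)$, where $X\in\mathcal X=[0,1]^{d+1}$ has law $Q$ and $Y\in\{0,1\}$. A set $G\subset\mathcal X$ is a classifier with risk $R(G)=P(Y\ne\mathbb 1_G(X))$ and empirical risk $R_n(G)$. Put $\eta(X)=P(Y=1|X)$ and $G^*=\{\eta>1/2\}$. The excess risk of $G$ is
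$$\mathcal E(G)=R(G)-R(G^*)=\int_{G\triangle G^*}|2\eta-1|\,dQ .$$
Its rate of decrease is governed by a margin parameter $\kappa\ge1$ and a complexity parameter $\rho>0$ [Mammen and Tsybakov (1999), Tsybakov (2004)].

Tsybakov and van de Geer (2005), cited below as TG, discovered that a nonrandom square root penalty adapts to both parameters. The stochastic term in their oracle inequality is $(N\log^4n/n)^{\kappa/(2\kappa-1)}$ for an oracle of dimension $N$. They deduced the rate $(\log^4n/n)^{\kappa/(2\kappa+\rho-1)}$ under a two-sided margin condition, which bounds the excess risk from above as well as from below. A condition of this kind also appears in the work of Meyer (2022) on neural networks.

For $\rho<1$, adaptive rates without logarithms were later obtained by other methods. Koltchinskii (2006) used local Rademacher complexities [see also Arlot and Bartlett (2011)], and Lecué (2007) used sample splitting and aggregation. For a single Vapnik–Chervonenkis class and $\kappa>1$, Hanneke, Wang and Xu (2026) removed the logarithm from the bound of Massart and Nédélec (2006).

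Less is known for $\rho\ge1$ under the usual, one-sided, margin condition. For a given class, chaining with brackets bounds the excess risk by $n^{-1/(1+\rho)}$ if $\rho>1$ and by $n^{-1/2}\log n$ if $\rho=1$ [see Mammen and Tsybakov (1999), Audibert (2004) and Han (2021)]. At $\rho=1$ the classical lower bound is only $n^{-1/2}$. For the measure of the symmetric difference, these bounds give $n^{-1/(\kappa(1+\rho))}$ when $\rho>1$. If $\kappa>1$, this exceeds the lower bound $n^{-1/(2\kappa+\rho-1)}$ by a power of $n$.

This paper contains three results that are, to our knowledge, new.

1. The penalty of TG works with a regularization parameter of order $n^{-1/2}$, and this order is the smallest possible. The resulting oracle inequality has no logarithms, holds for arbitrary margin behavior and allows oracles with arbitrarily many nonzero levels.
2. At $\rho=1$ a logarithmic factor is unavoidable for *every* classifier as soon as $\kappa>1$. For $d\ge2$ it is exactly $(\log n)^{3/4}$ on the Hölder class and exactly $\log n$ on the approximation class of TG. The square root classifier attains both rates.
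3. In edge estimation, the rate $n^{-1/(2\kappa+\rho-1)}$ is attainable adaptively for all $\kappa\geq 1$ and $\rho>0$ under the one-sided condition.

One case is not settled: for $d=\rho=1$ and $\kappa>1$ our powers of $\log n$ do not match.

The exponent $3/4$ is familiar from planar matching and discrepancy [Shor (1986), Leighton and Shor (1989), Coffman and Shor (1991), Talagrand (2014)]. Those results concern suprema of empirical processes and do not by themselves bound a minimax risk from below.

Sections 2 and 3 give the classifier and the assumptions. The oracle inequality is in Section 4, the minimax results are in Section 5, and edge estimation is treated in Section 6. Section 7 contains the proofs.

**2. Definition of the classifier.** For a function $f$ on $[0,1]^d$ let $G_f=\{(s,t)\in\mathcal X:t\le f(s)\}$. Let $\{\psi_{j,l}:j\in I_l,\ l=1,\dots,L\}$ be orthonormal in $L_2([0,1]^d)$. Write $f_\alpha=\sum\alpha_{j,l}\psi_{j,l}$, $G_\alpha=G_{f_\alpha}$ and $N_m=\sum_{l\le m}|I_l|$. We suppose that $N_L\ge n$. Put
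$$M_l(\alpha)=2^{dl/2}\sum_{j\in I_l}|\alpha_{j,l}|,\qquad J(\alpha)=\sum_{l}\sqrt{M_l(\alpha)},\qquad J_{>m}(\alpha)=\sum_{l>m}\sqrt{M_l(\alpha)} .$$
In the notation of TG, $J=\sqrt I$.

Let $\mathcal A=\{\alpha:0\le f_\alpha\le1\}$. The classifier is $\hat G_n=G_{\hat\alpha}$, where $\hat\alpha\in\mathcal A$ is any measurable choice with
$$R_n(G_{\hat\alpha})+\lambda_nJ(\hat\alpha)\le\inf_{\alpha\in\mathcal A}\{R_n(G_\alpha)+\lambda_nJ(\alpha)\}+1/n .\tag{2.1}$$
The restriction to $\mathcal A$ is implicit in TG. It ensures that $\mu(G_\alpha\triangle G_{\alpha'})=\|f_\alpha-f_{\alpha'}\|_1$, where $\mu$ is Lebesgue measure.

**3. Notation and assumptions.**

ASSUMPTION A. For some $\kappa\ge1$, $\sigma_0>0$ and all Borel sets $G$, we have $\mathcal E(G)\ge Q^\kappa(G\triangle G^*)/\sigma_0$.

Theorems 1 and 2 use this only for $G=G_\alpha$, $\alpha\in\mathcal A$, which is the form assumed by TG. Without any such assumption, we describe the margin by
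$$\Lambda(h)=\sup_{\alpha\in\mathcal A}\,[hQ(G_\alpha\triangle G^*)-\mathcal E(G_\alpha)]_+\le\mathbf E\,(h-|2\eta(X)-1|)_+,\qquad h>0 .$$

ASSUMPTION B. For some $c_\psi\ge1$ and all $j,l$,
$$\|\psi_{j,l}\|_1\le c_\psi2^{-dl/2},\qquad\sup_s\sum_{j\in I_l}|\psi_{j,l}(s)|\le c_\psi2^{dl/2},\qquad2^{dl}/c_\psi\le|I_l|\le c_\psi2^{dl}.$$

Write $M_l(f)$ for the value of $M_l$ at the coefficients $\langle f,\psi_{j,l}\rangle$. The second inequality gives
$$M_l(f)\le c_\psi2^{dl}\|f\|_1 .\tag{3.1}$$

ASSUMPTION C. The law $Q$ has a Lebesgue density with values in $[1/q_0,q_0]$.

The Hölder class $\Sigma(\gamma)=\Sigma(\gamma,c_1)$ is defined as follows. With $k=\lceil\gamma\rceil-1$, it consists of the functions $f:[0,1]^d\to[0,1]$ whose derivatives of orders $1,\dots,k$ are bounded by $c_1$ and whose derivatives of order $k$ are $(\gamma-k)$-Hölder with constant $c_1$. The next assumption serves only to relate these classes to the basis.

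ASSUMPTION D. The span of the first level contains the constants, and there is $\gamma_0\ge d+1$ such that the following hold.

- For $\gamma\le\gamma_0$ and $m\le L$, each $f\in\Sigma(\gamma,c_1)$ is within uniform distance $C_\gamma c_12^{-m\gamma}$ of the span of the first $m$ levels.
- For $f\in\Sigma(d,c_1)$ we have $\sum_l2^{2dl}\sum_j\langle f,\psi_{j,l}\rangle^2\le C(1+c_1^2)$.

These are the usual Jackson and Sobolev inequalities. Assumptions B and D hold for sufficiently regular wavelet bases of the cube built from those of Cohen, Daubechies and Vial (1993).

**4. An oracle inequality.**

THEOREM 1. *Let Assumptions B and C hold. There are constants $C_1,C_2$, depending only on $c_\psi$ and $q_0$, with the following property. Let $\lambda_n\ge C_1/\sqrt n$. For any $\alpha\in\mathcal A$, $1\le m\le L$, $h>0$, $\delta\in(0,1]$ and $x\ge1$, with probability at least $1-e^{-x}$,*
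$$\mathcal E(\hat G_n)\le(1+\delta)\{\mathcal E(G_\alpha)+2\lambda_nJ_{>m}(\alpha)\}+\delta\Lambda(h)+C_2\frac{\lambda_n^2N_m+x/n}{\delta h}+C_2\frac xn .\tag{4.1}$$
*If Assumption A also holds, then with probability at least $1-e^{-x}$,*
$$\begin{aligned}\mathcal E(\hat G_n)\le{}&(1+\delta)\{\mathcal E(G_\alpha)+2\lambda_nJ_{>m}(\alpha)\}\\&+(C_2+1)\,\delta^{-1/(2\kappa-1)}\big[\sigma_0^{1/\kappa}(\lambda_n^2N_m+x/n)\big]^{\kappa/(2\kappa-1)}+C_2\frac xn .\end{aligned}\tag{4.2}$$

The right-hand sides are nonrandom, so they may be minimized over $\alpha$, $m$ and $h$. If $m$ is the last nonzero level of $\alpha$, then $J_{>m}(\alpha)=0$. With $\lambda_n=C_1/\sqrt n$, (4.2) is then the inequality of TG with $N/n$ in place of $N\log^4n/n$. The freedom to take a smaller $m$ is what lets us dispense with the upper margin condition.

**5. Minimax adaptation.** From now on $d$ is fixed. Let $\mathcal A_m$ be the set of $\alpha\in\mathcal A$ that vanish at the levels $l>m$. For $p\in\{1,\infty\}$, let $\mathcal F_{\rho,p}$ be the class of $f:[0,1]^d\to[0,1]$ such that, for each $m\le L$, some $\alpha^{(m)}\in\mathcal A_m$ satisfies
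$$\|f_{\alpha^{(m)}}-f\|_p\le c_0N_m^{-1/\rho}.\tag{5.1}$$
The class considered by TG corresponds to $p=\infty$, and $\mathcal F_{\rho,\infty}\subset\mathcal F_{\rho,1}$.

Under Assumptions B and D we have $\Sigma(d/\rho)\subset\mathcal F_{\rho,\infty}$ for $d/\rho\le\gamma_0$ and a suitable $c_0$. Indeed, if $\|g-f\|_\infty\le\varepsilon$, then $(g+\varepsilon)/(1+2\varepsilon)$ has values in $[0,1]$ and is within $2\varepsilon$ of $f$.

Let $\mathcal P(\kappa,\mathcal F)$ be the set of distributions that satisfy Assumptions A and C, with fixed $\sigma_0$ and $q_0$, and have $G^*=G_{f^*}$ for some $f^*\in\mathcal F$. Define
$$r_n(\kappa,\rho)=\begin{cases}n^{-\kappa/(2\kappa+\rho-1)},&\rho<1\text{ or }\kappa=1,\\ n^{-1/2}(\log n)^{3/4},&\rho=1,\ \kappa>1,\\ n^{-1/(1+\rho)},&\rho>1 .\end{cases}$$
We call the middle case *critical*.

THEOREM 2. *Let Assumption B hold and take $\lambda_n=C_1/\sqrt n$. Let $\kappa\ge1$ and $\rho>0$.*

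(i) *Uniformly over $\mathcal P(\kappa,\mathcal F_{\rho,1})$, the risk $\mathbf E\,\mathcal E(\hat G_n)$ is $O(r_n(\kappa,\rho))$ outside the critical case, and $O(n^{-1/2}\log n)$ in the critical case.*

(ii) *If Assumption D holds and $d/\rho\le\gamma_0$, it is $O(r_n(\kappa,\rho))$ in all cases, uniformly over $\mathcal P(\kappa,\Sigma(d/\rho))$.*

(iii) *It is $O(n^{-\kappa/(2\kappa+\rho-1)})$ uniformly over the distributions in $\mathcal P(\kappa,\mathcal F_{\rho,\infty})$ that satisfy the upper condition of TG, namely $\mathcal E(G_\alpha)\le\sigma_0q_0^\kappa\|f_\alpha-f^*\|_\infty^\kappa$ for all $\alpha\in\mathcal A$.*

Let $\mathcal R_n(\kappa,\mathcal F)=\inf_{\tilde G}\sup_{\mathcal P(\kappa,\mathcal F)}\mathbf E\,\mathcal E(\tilde G)$, where the infimum is over all classifiers.

THEOREM 3. *Let $\sigma_0\ge2$. The following bounds hold for some $c>0$ and all large $n$.*

(i) *Outside the critical case, $\mathcal R_n(\kappa,\Sigma(d/\rho))\ge c\,r_n(\kappa,\rho)$.*

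(ii) *If $\kappa>1$ and $d\ge2$, then*
$$\mathcal R_n(\kappa,\Sigma(d))\ge c\,n^{-1/2}(\log n)^{3/4}.$$
*Under Assumptions B and D we also have $\mathcal R_n(\kappa,\mathcal F_{1,\infty})\ge c\,n^{-1/2}\log n$.*

(iii) *If $\kappa>1$ and $d=1$, then $\mathcal R_n(\kappa,\Sigma(1))\ge c\,n^{-1/2}(\log n/\log\log n)^{1/4}$.*

Thus for $d\ge2$ one classifier is minimax up to constants for all $\kappa\ge1$ and all smoothness values allowed by the basis.

REMARK 1. For a basis satisfying Assumptions B and D, (4.2) cannot hold with $\lambda_n=o(n^{-1/2})$. Otherwise the proof of Theorem 2 would give the rate $o(n^{-1/(1+\rho)})$ for $\rho>1$, contradicting Theorem 3(i).

**6. Edge estimation.** If $\rho<1$ or $\kappa=1$, Theorem 2, Assumption A and Jensen's inequality give $\mathbf E\|f_{\hat\alpha}-f^*\|_1=O(n^{-1/(2\kappa+\rho-1)})$. By Theorem 3, this rate cannot be reached through a bound on the excess risk in the remaining cases. We therefore use a second estimator. It is a tournament in the tradition of Le Cam and Birgé [see Birgé (2006)]. Its special feature is that each comparison discards the observations close to either candidate edge.

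A *tube* $T$ is specified by a width $\varepsilon_T=2^{-i}$, $1\le i\le\log_2n$, a level $m\le L$ and integers $z_{j,l}$, $j\in I_l$, $l\le m$. Its center $g_T$ is the truncation to $[0,1]$ of
$$\frac{\varepsilon_T}{4c_\psi}\sum_{l\le m}2^{l-m}2^{-dl/2}\sum_jz_{j,l}\psi_{j,l}.\tag{6.1}$$
Its length is $\ell_T=i+m+\sum_{j,l}(1+2\log(1+|z_{j,l}|))$. Since $\sum_{z\in\mathbb Z}(1+|z|)^{-2}<e$, we have $\sum_Te^{-\ell_T}\le1$.

Let $T^-=\{(s,t)\in\mathcal X:t\le g_T(s)-\varepsilon_T\}$ and $T^+=\{(s,t)\in\mathcal X:t>g_T(s)+\varepsilon_T\}$. For two tubes $T,U$ put
$$S(T,U)=\frac1n\sum_{i=1}^n(2Y_i-1)(\mathbb 1_{T^-\cap U^+}-\mathbb 1_{T^+\cap U^-})(X_i),$$
$$u(T,U)=\mu(T^-\cap U^+)+\mu(T^+\cap U^-)=\int(|g_T-g_U|-\varepsilon_T-\varepsilon_U)_+ .$$
Say that $T$ *beats* $U$ if
$$S(T,U)>b(T,U):=\sqrt{2q_0u(T,U)y/n}+y/n,\qquad y=\ell_T+\ell_U+\log n .$$
A tube $T$ is *accepted* if no tube beats it and it beats every $U$ with $\ell_U\le\ell_T$ and $u(T,U)>\varepsilon_T$. Let $\tilde f_n$ be the center of an accepted tube of smallest width, and put $\tilde f_n=0$ if there is none.

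THEOREM 4. *Let Assumption B hold. For all $d\ge1$, $\kappa\ge1$ and $\rho>0$,*
$$\sup_{\mathcal P(\kappa,\mathcal F_{\rho,\infty})}\mathbf E\|\tilde f_n-f^*\|_1=O\big(n^{-1/(2\kappa+\rho-1)}\big).$$
*If $\sigma_0\ge2$, no estimator has a faster rate over $\mathcal P(\kappa,\Sigma(d/\rho))$.*

The estimator $\tilde f_n$ does not depend on $\kappa$, $\sigma_0$, $\rho$ or $c_0$.

**7. Proofs.** The idea behind Theorem 1 is that $J$ is itself a chaining sum in the sense of Talagrand (2014). Level $l$ has dimension about $2^{dl}$ and moves the set by a measure of about $2^{-dl}M_l$, so it should cost $\sqrt{M_l/n}$. The bracketing bound of TG loses logarithms. We chain along $L_1$-nets instead (Lemma 2), and count directly the observations that the remaining fine levels can capture (Lemma 1).

Until the end of the proof of Theorem 1, constants depend only on $c_\psi$ and $q_0$. In Lemmas 1–3 we relabel level $l$ as level $dl$ and leave the other levels empty. With the new labels put $\varphi_{j,l}=2^{-l/2}\psi_{j,l}$ and $b_{j,l}=2^{l/2}\beta_{j,l}$. Then $f_\beta=\sum b_{j,l}\varphi_{j,l}$, $M_l(\beta)=\sum_j|b_{j,l}|$, and
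$$\sum_j|\varphi_{j,l}|\le c_\psi,\qquad\|\varphi_{j,l}\|_1\le c_\psi2^{-l},\qquad|I_l|\le c_\psi2^l .$$
Let $Q_n$ be the empirical law of the $X_i$ and let $Z(f)=R_n(G_f)-R(G_f)$. For fixed $f$ and $g$, Bernstein's inequality gives
$$\mathbf P\big(|Z(f)-Z(g)|>\sqrt{2q_0\|f-g\|_1y/n}+y/n\big)\le2e^{-y}.\tag{7.1}$$

LEMMA 1. *Let $K=2^k$, $k\geq0$, let $\tau=K/n$, and fix a Borel function $g$. For an array $z=(z_{j,l})_{l>k}$ of nonnegative integers put*
$$A(z)=\Big\{(s,t)\in\mathcal X:|t-g(s)|\le3c_\psi\tau+\tau\max_{l>k}\sum_jz_{j,l}|\varphi_{j,l}(s)|\Big\}.$$
*Let $W$ be the maximum of $nQ_n(A(z))$ over the arrays with sum at most $K$. Then $\mathbf Ee^W\le e^{CK}$.*

PROOF. Write $z_l=(z_{j,l})_j$ and $|z_l|=\sum_jz_{j,l}$. The set $A(z)$ is covered by $A_0=\{|t-g(s)|\le6c_\psi\tau\}$ and the sets
$$A_l(z_l)=\Big\{|t-g(s)|\le2\tau\sum_jz_{j,l}|\varphi_{j,l}(s)|\Big\},\qquad l>k .$$
We have $nQ(A_0)\le12q_0c_\psi K$ and $nQ(A_l(z_l))\le4q_0c_\psi2^{k-l}|z_l|$. With $v_l=(l-k)\log2$, it follows that
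$$\mathbf E\exp\{v_lnQ_n(A_l(z_l))\}\le\exp\{e^{v_l}nQ(A_l(z_l))\}\le\exp\{4q_0c_\psi|z_l|\}.$$
Let $C'=2+4q_0c_\psi/\log2$ and $\xi_l=\sup_{z_l}\{nQ_n(A_l(z_l))-C'|z_l|\}$. Then
$$\mathbf Ee^{v_l\xi_l}\le\sum_{z_l}e^{-2v_l|z_l|}=(1-4^{k-l})^{-|I_l|}\le\exp(2c_\psi K2^{k-l}).$$
By Jensen's inequality, $\mathbf E\xi_l\le3c_\psi K2^{k-l}$. Since $W\le nQ_n(A_0)+C'K+\sum_{l>k}\xi_l$, we get $\mathbf EW\le CK$.

Finally, $W$ is self-bounding: deleting one observation decreases it by $0$ or $1$, and these $n$ decrements sum to at most $W$. Such a variable satisfies $\log\mathbf Ee^{vW}\le(e^v-1)\mathbf EW$ [Boucheron, Lugosi and Massart (2013), Theorem 6.12]. Take $v=1$. □

LEMMA 2. *Fix a Borel function $f_0$, $M>0$ and $x\ge1$. With probability at least $1-e^{-x}$, all $\beta$ with $J^2(\beta)\le M$ satisfy*
$$|Z(f_0+f_\beta)-Z(f_0)|\le C\big(\sqrt{M/n}+\sqrt{x\|f_\beta\|_1/n}+x/n\big).$$

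PROOF. *The nets.* Write $M_l=M_l(\beta)\le M$. Let $M_0'=M$. For $l\ge1$ let $M'_l$ be $M_l$ rounded up to the form $M2^{-i}$, with $M_l'=0$ if $M_l=0$. Put $\bar M_k=\max_{l\ge0}2^{-|k-l|}M'_l$. Then $\bar M_0=M$, $M_k\le\bar M_k\le M$ and $\bar M_{k+1}/\bar M_k\in\{1/2,1,2\}$. Moreover,
$$\sum_{k\ge0}\sqrt{\bar M_k}\le6\sum_{l\geq0}\sqrt{M_l'}\le15\sqrt M.\tag{7.2}$$

Define $g_k$ from $f_\beta$ by deleting the levels $l>k$ and, for $l\le k$, rounding $b_{j,l}$ toward zero to a multiple of $2^{l-2k}\bar M_k$. The rounding changes the function by at most $2c_\psi2^{-k}\bar M_k$ at every point. Hence
$$\|g_k-g_{k-1}\|_1\le C2^{-k}\bar M_k,\qquad\|g_k-f_\beta\|_1\le3c_\psi2^{-k}M.\tag{7.3}$$

Since $M_l\le2^{k-l}\bar M_k$, the integer vector describing level $l$ of $g_k$ has $\ell_1$-norm at most $2^l8^{k-l}$. For any $v>0$, the number of points of $\mathbb Z^D$ with $\ell_1$-norm at most $R$ is at most $e^{vR}(\sum_{z\in\mathbb Z}e^{-v|z|})^D\le e^{vR}(1+2/v)^D$. Taking $v=8^{l-k}$ leaves at most $\exp\{C2^l(1+k-l)\}$ possibilities for level $l$. There are at most $k+1$ possibilities for $\bar M_k$. So $g_k$ takes at most $\exp(C2^k)$ values as $\beta$ varies.

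*The chain.* Let $k_0\le k_1$ be the least integers with $2^{k_0}\ge x$ and $K:=2^{k_1}\ge\max(x,\sqrt{nM})$. Put $\tau=K/n$, so that
$$M/K\le\tau\le2(x/n+\sqrt{M/n}).$$
Apply (7.1) with $y=C'2^k$ to all possible pairs $(f_0+g_{k-1},f_0+g_k)$, $k_0<k\le k_1$, and with $y=C'2^{k_0}$ to all pairs $(f_0,f_0+g_{k_0})$. For large $C'$ the total exceptional probability is at most $e^{-x}/2$. Outside the exceptional event, (7.3) gives
$$|Z(f_0+g_{k_1})-Z(f_0)|\le C\Big(\sqrt{(x\|f_\beta\|_1+M)/n}+\sum_k\sqrt{\bar M_k/n}+\tau\Big).$$
By (7.2) this is of the required order.

*The remainder.* Put $g=f_0+g_{k_1}$ and $A=G_{f_0+f_\beta}\triangle G_g$. Then $|Z(f_0+f_\beta)-Z(g)|\le Q_n(A)+Q(A)$, and $Q(A)\le C\tau$ by (7.3).

Let $p_l=\sqrt{M_l/M}$, so that $\sum p_l\le1$. For $l>k_1$ let $z_{j,l}=\lfloor|b_{j,l}|/(p_l\tau)\rfloor$, with $z_{j,l}=0$ if $p_l=0$. Then $\sum z_{j,l}\le\sum_lp_lM/\tau\le K$, and
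$$|f_\beta-g_{k_1}|\le2c_\psi\tau+\tau\sum_{l>k_1}p_l\sum_j(1+z_{j,l})|\varphi_{j,l}|\le3c_\psi\tau+\tau\max_{l>k_1}\sum_jz_{j,l}|\varphi_{j,l}| .$$
Thus $A\subset A(z)$. Apply Lemma 1 and Markov's inequality to each of the at most $e^{CK}$ functions $g$. With probability at least $1-e^{-K}/2\ge1-e^{-x}/2$, we obtain $Q_n(A)\le C\tau$ for all $\beta$. □

LEMMA 3. *Fix $f_0$, $h>0$ and $x\ge1$. With probability at least $1-e^{-x}$, all $\beta$ satisfy*
$$|Z(f_0+f_\beta)-Z(f_0)|\le C_1J(\beta)/\sqrt n+h\|f_\beta\|_1+C_1(1+1/h)x/n .$$

PROOF. We may assume $h\le1$. Let $r=D^2/(nh^2)$, with $D\ge1$ to be chosen. Apply Lemma 2 with $(2^ir,\,x+i+1)$ in place of $(M,x)$, for all $i\ge0$. The exceptional probabilities sum to less than $e^{-x}$.

Given $\beta\neq0$, write $I=J^2(\beta)$ and $\Delta=\|f_\beta\|_1$, and use the least $i$ with $I\le2^ir$. Then $2^ir\le r+2I$ and $x+i+1\le3x+2\log_+(I/r)$. Also
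$$\Delta\log_+(I/r)\le\Delta\log_+(I/\Delta)+\Delta\log_+(\Delta/r)\le I+\Delta^2/r,$$
and $\log_+(I/r)\le2\sqrt{nI}$ because $r\ge1/n$. The bound of Lemma 2 is therefore at most
$$C'\Big(\sqrt{I/n}+\frac D{nh}+\frac{h\Delta}D+\sqrt{x\Delta/n}+\frac xn\Big),$$
with $C'\geq1$ independent of $D$. Take $D=2C'$ and use $C'\sqrt{x\Delta/n}\le h\Delta/2+C'^2x/(2nh)$. □

We return to the original labels of the levels.

PROOF OF THEOREM 1. We use the cancellation argument of TG, keeping the tail of the oracle. Let $\beta=\hat\alpha-\alpha$, $\Delta=\|f_\beta\|_1$ and $h'=\delta h/(6q_0)$. By (2.1) and Lemma 3 with $f_0=f_\alpha$, with probability at least $1-e^{-x}$,
$$\mathcal E(\hat G_n)-\mathcal E(G_\alpha)\le\lambda_n\{J(\beta)+J(\alpha)-J(\hat\alpha)\}+h'\Delta+C(1+1/h')x/n .$$
Each $\sqrt{M_l}$ is even and subadditive. So the expression in braces is at most $2\sum_{l\le m}\sqrt{M_l(\beta)}+2J_{>m}(\alpha)$. By (3.1),
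$$2\lambda_n\sum_{l\le m}\sqrt{M_l(\beta)}\le8c_\psi\lambda_n\sqrt{N_m\Delta}\le h'\Delta+16c_\psi^2\lambda_n^2N_m/h' .$$
By Assumption C and the definition of $\Lambda$,
$$2h'\Delta\le\frac{\delta h}3\{Q(\hat G_n\triangle G^*)+Q(G_\alpha\triangle G^*)\}\le\frac\delta3\{\mathcal E(\hat G_n)+\mathcal E(G_\alpha)+2\Lambda(h)\}.$$
Rearranging and using $(1+\delta/3)/(1-\delta/3)\le1+\delta$ gives (4.1).

Under Assumption A, the choice $h=u^{\kappa-1}/\sigma_0$ gives $\Lambda(h)\le hu$, for any $u>0$. Taking $u^{2\kappa-1}=\sigma_0^2(\lambda_n^2N_m+x/n)/\delta^2$ gives (4.2). □

From here on, constants may depend on all the fixed parameters, but not on $n$.

PROOF OF THEOREM 2. Take $\alpha=\alpha^{(k)}$ from (5.1). For $2\le l\le k$, (3.1) gives
$$M_l(\alpha)=M_l(\alpha^{(k)}-\alpha^{(l-1)})\le CN_l^{1-1/\rho}.$$
Also $\mathcal E(G_\alpha)\le CN_k^{-1/\rho}$. Integrating the tail bound (4.2) with $\delta=1$, we get for $m\le k$
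$$\mathbf E\,\mathcal E(\hat G_n)\le C\Big\{N_k^{-1/\rho}+n^{-1/2}\sum_{m<l\le k}N_l^{(\rho-1)/(2\rho)}+(N_m/n)^{\kappa/(2\kappa-1)}\Big\}.$$
If $\rho<1$, take $k=L$ and $N_m\asymp n^{\rho/(2\kappa+\rho-1)}$. If $\kappa=1$, take the same $m$ and $k=m$. In the other cases take $m=1$ and $N_k\asymp n^{\rho/(1+\rho)}$. This proves (i). In (iii) the first term becomes $N_k^{-\kappa/\rho}$, and we take $k=m$ with $N_m\asymp n^{\rho/(2\kappa+\rho-1)}$.

For (ii) only the critical case remains. Assumption D and the Cauchy–Schwarz inequality give $\sum_lM_l^2(f^*)\le C$. By (3.1), $M_l(\alpha^{(k)})\le M_l(f^*)+C2^{d(l-k)}$. Hölder's inequality now yields $J(\alpha^{(k)})\le Ck^{3/4}$. Take $m=1$ and $N_k\asymp\sqrt n$. □

In the lower bounds $Q=\mu$ and $\theta=2\eta-1$. We shall use the following observation.

$(*)$ If $|\theta|\ge(2w)^{\kappa-1}$ on a set of measure $w$ and $|\theta|=1$ elsewhere, then Assumption A holds with $\sigma_0=2$.

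Indeed, let $u=\mu(G\triangle G^*)$. If $u\le2w$, then $\mathcal E(G)\ge u^\kappa$. Otherwise $\mathcal E(G)\ge u/2$.

For a cube $\nu\subset[0,1]^d$, let $u_\nu$ be the translation and dilation that maps $\nu$ onto $[0,1]^d$. Write $\mathrm{sg}_f=2\mathbb 1_{G_f}-1$.

PROOF OF THEOREM 3(i). This is the standard hypercube argument [cf. Mammen and Tsybakov (1999)]. Split $[0,1]^d$ into $N$ equal cubes, and fix a nonzero $\phi\in C_c^\infty((0,1)^d)$ with $0\le\phi\le1$. Let $\varepsilon=a_0N^{-1/\rho}$ and $f=1/2+\varepsilon\sum_\nu e_\nu\phi\circ u_\nu$, with independent uniform signs $e_\nu$. For small $a_0$ we have $f\in\Sigma(d/\rho)$. Put $\theta=(4\varepsilon)^{\kappa-1}\mathrm{sg}_f$ on $\{|t-1/2|\le\varepsilon\}$ and $\theta=\mathrm{sg}_f$ elsewhere. Then $(*)$ applies.

Changing one sign changes the law of the sample by at most $Cn\varepsilon^{2\kappa-1}/N$ in squared Hellinger distance. For a suitable $N\asymp n^{\rho/(2\kappa+\rho-1)}$, the total variation distance is therefore at most $1/2$. Each point between the two possible graphs over a cube is then misclassified with probability at least $1/4$. So every $\tilde G$ satisfies, on average over the signs,
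$$\mathbf E\mu(\tilde G\triangle G^*)\ge c\,n^{-1/(2\kappa+\rho-1)}.\tag{7.4}$$
Assumption A and Jensen's inequality give the bound $cn^{-\kappa/(2\kappa+\rho-1)}$ for the excess risk. For $\rho>1$ use the inclusion $\mathcal P(1,\mathcal F)\subset\mathcal P(\kappa,\mathcal F)$. □

In the critical case we superpose about $\log n$ hypercubes of different scales. Multiscale boundaries, and the device of stopping them when a derivative becomes large, go back to Dudley (1982) and Shor (1986). The additional difficulty here is that the signal at fine scales follows the edge, so it could reveal the coarse scales. We show that it is undetectable by a second moment calculation on a tree, a method used for detection problems by Arias-Castro, Candès, Helgason and Zeitouni (2008), among others.

*The cubes.* Let $\kappa>1$. Put $\phi(u)=\prod_{i=1}^d\{4u_i(1-u_i)\}^p$ on $[0,1]^d$ and $\phi=0$ elsewhere, where $p=d+1$ if $d\ge2$ and $p=1$ if $d=1$. Let $\phi_0$ be the minimum of $\phi$ on $[1/4,3/4]^d$. Fix an integer $r\ge32d$ such that $B:=r^d>8/\phi_0$.

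The cubes of *generation* $k$ are the $B^k$ grid cubes of side $r^{-k}$. Fix $1/(2\kappa)<\beta_0<\beta_1<1/2$. We use the generations $k_0\le k\le k_1$, where $B^{k_0}\asymp n^{\beta_0}$ and $B^{k_1}\asymp n^{\beta_1}$. Their number is $K\asymp\log n$.

A cube of generation $k$ is *inner* if, for each $1\le i\le k-k_0$, its distance to the boundary of its $i$th ancestor is at least $1/(16di^2)$ times the side of that ancestor. In each generation, the proportion of cubes that are not inner is at most
$$\sum_{i\ge1}2d\{1/(16di^2)+r^{-i}\}\le1/2.$$

*The random edge.* Give each cube $\nu$ a uniform sign $e_\nu$ and a vector $\xi_\nu=(\xi^0_\nu,\dots,\xi_\nu^d)$ uniform on $[0,1/(d+1)]^{d+1}$, all independent. Let $\varepsilon_k=aB^{-k}$, where $0<a\le1$. For $\nu$ of generation $k$ put
$$\Delta_\nu(s)=e_\nu\varepsilon_k\phi(u)\Big(1+\xi_\nu^0+\sum_{i=1}^d\xi_\nu^iu_i\Big),\qquad u=u_\nu(s).$$
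Let $F_k$ be $1/2$ plus the sum of the $\Delta_\nu$ over all generations before $k$.

Fix $\tau\in(0,\infty]$. A cube of generation $k$ is *alive* if its ancestors are alive and all derivatives of $F_k$ of order $d$ are bounded by $\tau$ in its interior. This depends only on the variables of its strict ancestors. The edge is
$$f=1/2+\sum_{\nu\text{ alive}}\Delta_\nu .$$

LEMMA 4. (i) *For suitable constants $\tau,a_0>0$, $a=a_0K^{-1/2}$ and large $n$, we always have $f\in\Sigma(d)$, and each cube is alive with probability at least $1/2$.*

(ii) *Let $d\ge2$ and let Assumptions B and D hold. For $\tau=\infty$ and a small constant $a$, we always have $f\in\mathcal F_{1,\infty}$.*

PROOF. (i) On a cube $\nu$ of generation $k$, $\Delta_\nu$ is a polynomial whose derivatives of order $i$ are bounded by $Car^{k(i-d)}$. Globally, it has Lipschitz derivatives of order $d-1$. By the stopping rule, the derivatives of $f$ of order $d$ are bounded by $\tau+Ca$ almost everywhere. The derivatives of $f-1/2$ of lower order tend to zero uniformly. So $f\in\Sigma(d)$ if $\tau$ is small.

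Fix a point $s$ in the interior of $\nu$ and a derivative $\partial$ of order $d$. The sequence $\partial F_j(s)$, $j\le k$, has independent centered increments bounded by $Ca$. By Kolmogorov's inequality, its absolute value exceeds $\tau/2$ for some $j$ with probability at most $Ca_0^2/\tau^2$. The oscillation of $\partial F_j$ inside the cube of generation $j$ containing $s$ is at most $\sum_{j'<j}Car^{j'-j}\le Ca$. Taking $a_0$ small proves the claim.

(ii) For every $k\ge0$ we have $F_k\in\Sigma(d+1,Car^k)$ and $\|f-F_k\|_\infty\le4ar^{-kd}$. Take $r^k\asymp2^m$. By Assumption D, $f$ is within $Ca2^{-md}$ of the span of the first $m$ levels. The rescaling described after (5.1) puts the approximation in $\mathcal A_m$. □

*The regression function.* For $\nu$ of generation $k$ define
$$D_\nu=\{(s,t):s\in\nu,\ |t-F_k(s)|\le4\varepsilon_k\},$$
$$H_\nu=\{(s,t):u_\nu(s)\in[1/4,3/4]^d,\ |t-F_k(s)|\le\phi_0\varepsilon_k/2\}.$$
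We have $|\Delta_\nu|\le2\varepsilon_k$ and $B>8/\phi_0$. So $D_\omega\subset D_\nu\setminus H_\nu$ for each child $\omega$ of $\nu$, and the sets $H_\nu$ are disjoint. If $\nu$ is alive, then $|f-F_{k+1}|\le4\varepsilon_{k+1}$ on $\nu$. In that case the graph of $f$ over $\nu$ lies in $D_\nu$. It passes above $H_\nu$ if $e_\nu=1$ and below $H_\nu$ if $e_\nu=-1$.

Let $\chi_\nu$ be the indicator that $\nu$ is inner and alive. Put $h_\nu=c_*B^k/\sqrt{na}$, with $c_*\le1$ chosen below, and $h_*=(16\varepsilon_{k_0})^{\kappa-1}$. Define
$$\theta=h_*\mathrm{sg}_f+\sum_\nu\chi_\nu e_\nu h_\nu\mathbb 1_{H_\nu}\quad\text{on }\{|t-1/2|\le4\varepsilon_{k_0}\},$$
and $\theta=\mathrm{sg}_f$ elsewhere. For both choices of $a$ in Lemma 4, $|\theta|\le1/2$ on this strip when $n$ is large. We have $G^*=G_f$, and $(*)$ gives Assumption A.

*Two copies.* Fix a cube $\nu$, and condition on all variables except those of $\nu$ and its descendants. Let
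$$\vartheta=\sum_{\omega\subseteq\nu}\chi_\omega e_\omega h_\omega\mathbb 1_{H_\omega}.$$
Primes will refer to a conditionally independent copy of the construction. For an inner cube $\omega\subseteq\nu$ of generation $j$, let $p_\omega$ be the proportion of the volume of $\omega$ on which $|F_j-F_j'|\le8\varepsilon_j$. Put $p_\omega=0$ if $\omega$ is not inner. Let $S_\omega=\sum_{\pi\subseteq\omega}p_\pi^{3/2}$, the sum being over $\omega$ and its descendants.

LEMMA 5. *There is $v\in(0,1]$, not depending on $\nu$ or on the conditioning, such that $\mathbf Ee^{vS_\nu}\le e$. We have $v\asymp1$ if $d\ge2$, and $v\asymp1/(K^2\log K)$ if $d=1$.*

PROOF. Let $\omega\subseteq\nu$ have generation $j$, and let $\mathbf E_\omega$ denote expectation given the generations before $j$ in both copies. Write $\sum^{(i)}$ for the sum over the $B^i$ cubes $\pi\subseteq\omega$ of generation $j+i$.

Let $i\ge1$, and fix all variables except $\xi_\omega$. For $s\in\omega$ and $u=u_\omega(s)$, the event
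$$|F_{j+i}(s)-F'_{j+i}(s)|\le8\varepsilon_{j+i}\tag{7.5}$$
confines $\xi_\omega^0+\sum_q\xi_\omega^qu_q$ to an interval of length $16B^{-i}/\phi(u)$. Its probability is thus at most $CB^{-i}/\phi(u)$. If $s$ lies in an inner cube of generation $j+i$, then $u$ is at distance at least $1/(16di^2)$ from the boundary of $[0,1]^d$. Integrating over such $u$ gives
$$\mathbf E_\omega\sum\nolimits^{(i)}p_\pi\le\begin{cases}C\log(i+1),&d=1,\\Ci^C,&d\ge2.\end{cases}\tag{7.6}$$

The values of the above affine form at two points $u\ne u'$ have a joint density bounded by $C/|u-u'|$. To see this, use $\xi_\omega^0$ and the coordinate in which $u$ and $u'$ differ most. So (7.5) holds at two given points of an inner cube with probability at most $Ci^CB^{-2i}/|u-u'|$. For $d\ge2$, the average of $|u-u'|^{-1}$ over pairs of points of a cube of side $r^{-i}$ is $Cr^i\le CB^{i/2}$. Hence $\mathbf E_\omega\sum^{(i)}p_\pi^2\le Ci^CB^{-i/2}$. With (7.6) and the Cauchy–Schwarz inequality this yields
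$$\mathbf E_\omega\sum\nolimits^{(i)}p_\pi^{3/2}\le Ci^CB^{-i/4},\qquad d\ge2.\tag{7.7}$$

Let $\zeta=1$ if $d\ge2$ and $\zeta=1/K$ if $d=1$. Define
$$V_\omega=\sum_{i=0}^{k_1-j}(1+\zeta)^i\,\mathbf E_\omega\sum\nolimits^{(i)}p_\pi^{3/2}=p_\omega^{3/2}+(1+\zeta)\,\mathbf E_\omega\sum\nolimits^{(1)}V_\pi .$$
By (7.6), (7.7) and $B>16$, we have $V_\omega\le\bar V$, where $\bar V=C$ if $d\ge2$ and $\bar V=CK\log K$ if $d=1$. We may suppose $\bar V\ge1$. Put $v=\zeta/(B\bar V)$.

We claim that $\mathbf E_\omega e^{vS_\omega}\le e^{vV_\omega}$. This is an equality in the last generation. Suppose it holds for the children of $\omega$. Their variables $S_\pi$ are independent given the generations up to $j$. The variable $y=v\sum^{(1)}V_\pi$ lies in $[0,\zeta]$, so $e^y\le1+(1+\zeta)y$. Therefore
$$\mathbf E_\omega e^{vS_\omega}\le e^{vp_\omega^{3/2}}\mathbf E_\omega e^y\le\exp\{vp_\omega^{3/2}+(1+\zeta)\mathbf E_\omega y\}=e^{vV_\omega}.$$
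This proves the claim, and the lemma follows since $vV_\nu\le1$. □

LEMMA 6. *Let $U=nc_*^{-2}\int\vartheta\vartheta'\,d\mu$ and $v_0=\sqrt v/4$. Then $\mathbf Ee^{v_0|U|}\le4$.*

PROOF. We have $U=\sum_{\pi,\omega}e_\pi e'_\omega w(\pi,\omega)$. For cubes $\pi,\omega\subseteq\nu$ of generations $k,j$, the coefficient is
$$w(\pi,\omega)=\chi_\pi\chi'_\omega a^{-1}B^{k+j}\mu(H_\pi\cap H'_\omega).$$
It vanishes unless one cube contains the other.

Let $\pi\subseteq\omega$ and $k=j+i$. Since $H_\pi\subset D_\omega$ and $H'_\omega\subset D'_\omega$, the intersection lies over the set where $|F_j-F'_j|\le8\varepsilon_j$. The vertical sections of $H_\pi$ have length at most $aB^{-k}$. Hence $\sum^{(i)}w(\pi,\omega)\le p_\omega$ and $w(\pi,\omega)\le B^{-i}$. It follows that
$$\sum\nolimits^{(i)}w^2(\pi,\omega)\le p_\omega\min(p_\omega,B^{-i})\le p_\omega^{3/2}B^{-i/2}.\tag{7.8}$$
The same bound holds with the two copies interchanged.

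Reveal the variables generation by generation. Within a generation, reveal first the signs $e$, then the signs $e'$, and then the vectors $\xi,\xi'$. Assign each term of $U$ to the later of its two signs. Since $H_\pi$ and $\chi_\pi$ depend only on earlier generations, this writes $U$ as a sum of uniform signs with predictable coefficients.

Each coefficient contains at most one term $\pm w_i$ for each generation gap $i\ge0$, and $(\sum_iw_i)^2\le2\sum_i2^iw_i^2$. By (7.8), the sum $\langle U\rangle$ of the squared coefficients satisfies
$$\langle U\rangle\le4\sum_{i\ge0}(2B^{-1/2})^iS_\nu\le8S_\nu .$$
The inequality $\cosh y\le e^{y^2/2}$ gives $\mathbf E\exp(\pm2v_0U-2v_0^2\langle U\rangle)\le1$. By the Cauchy–Schwarz inequality and Lemma 5,
$$\mathbf Ee^{\pm v_0U}\le\big(\mathbf Ee^{16v_0^2S_\nu}\big)^{1/2}\le\sqrt e .$$
Adding the two bounds completes the proof. □

PROOF OF THEOREM 3(ii) AND (iii). Take $c_*^2=v_0/100$. Fix an inner cube $\nu$, condition as above, and suppose that $\nu$ is alive. The sets $H_\nu$ and $D_\nu$ are then fixed, and so is $\theta$ outside $D_\nu$. On $D_\nu$ we have $\theta=\vartheta+h_*\mathrm{sg}_f$.

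Let $P_\pm$ be the conditional law of the sample given $e_\nu=\pm1$. Let $\bar P_\pm$ be the same mixture with the term $h_*\mathrm{sg}_f$ deleted on $D_\nu$. By convexity, the Kullback divergence between $P_\pm$ and $\bar P_\pm$ is at most
$$Cnh_*^2\mu(D_\nu)\le CnB^{-2\kappa k_0}\to0.$$

Let $P_0$ be the law of the sample when $\theta$ is replaced by $0$ on $D_\nu$. Then $d\bar P_\pm/dP_0$ is the conditional mean of $\prod_i\{1+(2Y_i-1)\vartheta(X_i)\}$. The event $\Omega_\pm=\{e_\nu=e'_\nu=\pm1\}$ has probability $1/4$. By Jensen's inequality and Lemma 6,
$$\int\Big(\frac{d\bar P_\pm}{dP_0}\Big)^2dP_0=\mathbf E\Big[\Big(1+\int\vartheta\vartheta'd\mu\Big)^n\,\Big|\,\Omega_\pm\Big]\le\mathbf E[e^{c_*^2|U|}\,|\,\Omega_\pm]\le16^{1/100}<1.03 .$$
So $\bar P_+$ and $\bar P_-$ are within $0.1$ of $P_0$ in total variation. For large $n$, the distance between $P_+$ and $P_-$ is therefore at most $1/2$, uniformly in $\nu$ and in the conditioning.

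It follows that any classifier $\tilde G$ misclassifies each point of $H_\nu$ with conditional probability at least $1/4$. For $\nu$ of generation $k$ we have $h_\nu\mu(H_\nu)=2^{-d}\phi_0c_*B^{-k}\sqrt{a/n}$. The sets $H_\nu$ are disjoint, so the Bayes risk satisfies
$$\mathbf E\,\mathcal E(\tilde G)\ge\frac14\sum_{\nu\text{ inner}}\mathbf P(\nu\text{ is alive})\,h_\nu\mu(H_\nu)\ge c\,Kc_*\sqrt{a/n}.$$
If $d\ge2$, then $c_*\asymp1$. The two choices in Lemma 4 give $cK^{3/4}/\sqrt n$ and $cK/\sqrt n$. If $d=1$, then $c_*\asymp K^{-1/2}(\log K)^{-1/4}$, and Lemma 4(i) gives $c(K/\log K)^{1/4}/\sqrt n$. □

PROOF OF THEOREM 4. The lower bound is (7.4). For the upper bound, let $\varepsilon$ be a power of $2$ with $D\le\varepsilon n^{1/(2\kappa+\rho-1)}<2D$, where $D\ge1$ is a constant chosen below. Let $n$ be large, and let $m$ be the least level with $c_0N_m^{-1/\rho}\le\varepsilon/2$.

Round the coefficients of $\alpha^{(m)}$ toward zero to the grid in (6.1). This changes the function by at most $\varepsilon/2$. We obtain a tube $T$ with $\varepsilon_T=\varepsilon$ and $\|g_T-f^*\|_\infty\le\varepsilon$. Comparing $\alpha^{(m)}$ with $\alpha^{(l-1)}$, or with $0$ if $l=1$, gives $2^{dl/2}|\alpha^{(m)}_{j,l}|\le CN_l^{-1/\rho}$. Thus $|z_{j,l}|\le C2^{(m-l)(1+d/\rho)}$, and
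$$2\ell_T+\log n\le C\sum_{l\le m}2^{dl}(1+m-l)+C\log n\le C\varepsilon^{-\rho},\tag{7.9}$$
with $C$ independent of $D$ once $n$ is large.

Up to null sets, $T^-\subset G^*$ and $T^+\cap G^*=\emptyset$. Hence, for every tube $U$, $\mathbf ES(T,U)$ is the integral of $|2\eta-1|\,dQ$ over a set of Lebesgue measure $u=u(T,U)$. By Assumptions A and C it is at least $(u/q_0)^\kappa/\sigma_0$. By Bernstein's inequality and $\sum_Ue^{-\ell_U}\le1$, with probability at least $1-1/n$,
$$S(T,U)\ge(u/q_0)^\kappa/\sigma_0-b(T,U)\qquad\text{for all }U.$$

On this event no tube beats $T$, because $S$ is antisymmetric and $b$ is symmetric. If $\ell_U\le\ell_T$ and $u>\varepsilon$, then (7.9) gives $y/n\le CD^{-1}u^{2\kappa-1}$, so that $b(T,U)\le CD^{-1/2}u^\kappa$. For large $D$, $T$ therefore beats every such $U$. Thus $T$ is accepted, and the selected tube $\hat T$ has width at most $\varepsilon$.

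Neither of the accepted tubes $T$ and $\hat T$ beats the other. The acceptance rule, applied to the one of greater length, gives $u(T,\hat T)\le\varepsilon$. Hence $\|g_{\hat T}-g_T\|_1\le3\varepsilon$, and $\mathbf E\|\tilde f_n-f^*\|_1\le4\varepsilon+1/n$. □
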